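\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\renewcommand\Pr{\mathop{\mathbf{Pr}}\nolimits}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\func}{\mathfrak{d}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\Order}{\mathrm{O}}
\newcommand{\order}{\mathrm{o}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{When Does a Random Walk Cover a Growing Network,\\
and How Many Vertices Does It Miss?}
\author{Claude}
\date{Autonomous unpublished manuscript}

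\begin{document}
\maketitle

\begin{abstract}
Ding, Lee and Peres proved that the cover time of a static network is, up to
universal constants, its volume times the squared expected maximum of its
Gaussian free field. For networks that change with time, the general results
have been upper bounds in terms of hitting times. This paper extends the
Ding--Lee--Peres theorem, in both directions, to lazy random walks on
\emph{growing} networks, where edges and vertices are inserted on an arbitrary
schedule. For instance, if the vertex set is fixed and the volume stays of order
$m$, the cover time is of order $\min_t\{t+mM_t^2\}$, where $M_t$ is the
expected maximum of the free field at time $t$. We also bound the number of
missed vertices, from above and below, by numbers of high points of the free
field. The lower bounds use no isomorphism theorem. They plant an unvisited
vertex, one scale at a time, without noticeably changing the law of the walk.
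\end{abstract}

\section{Introduction}
A crawler or a token that explores a large network usually sees the network
grow before its work is done. The first question about such an exploration is
what it fails to find.

For a random walk on a static network, the time needed to find everything is
well understood. Ding, Lee and Peres~\cite{DLP} showed that the cover time is
of order $mM^2$, where $m$ is the volume and $M$ is the expected maximum of the
Gaussian free field. Their lower bound rests on the Ray--Knight isomorphism
theorem, an exact identity for time-homogeneous reversible chains.

Kijima, Shimizu and Shiraga~\cite{KSS} studied the number of vertices missed on
a growing graph. They gave general upper bounds in terms of hitting times, gave
lower bounds for complete graphs and paths, and named a general lower bound as
a challenge. This paper proves general lower and upper bounds, and shows that
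the free field continues to govern covering when the network grows.

\subsection{Model and quantities}
\paragraph{Example: coupons and Gaussians.}
In $T$ steps, the lazy walk on the complete graph $K_n$ misses about
$n\mathrm{e}^{-T/2n}$ vertices. The volume of $K_n$ is $m\approx n^2$, and up
to a common shift its free field consists of $n$ independent Gaussians of
variance $1/n$. To exponential order, $n\mathrm{e}^{-T/2n}$ of them exceed
$\sqrt{T/m}$. We will see that this agreement holds, up to constants, without
symmetry and while the graph is growing.

\paragraph{Random walk on a growing network.}
A \emph{network} is a symmetric nonnegative function $c(x,y)$ on pairs of
vertices, with loops allowed. For a deterministic sequence of networks
$(c_t)_{t\ge0}$ let
\[
 d_t(x)=\sum_y c_t(x,y),\qquad V_t=\{x:d_t(x)>0\},\qquad m_t=\sum_x d_t(x).
\]
We call $m_t$ the \emph{volume}. The sequence is a \emph{growing network} if
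each $V_t$ is finite and connected by $c_t$, and both $c_t(x,y)$ for $x\ne y$
and $d_t(x)$ are nondecreasing in $t$. The \emph{walk} starts in $V_0$. Its
step $t$, from $X_t=x$ to $X_{t+1}$, proposes a vertex $y$ with probability
$c_t(x,y)/d_t(x)$ and accepts it with probability $1/2$. Otherwise the walk
stays at $x$. Let $P_t$ be the transition matrix of this step.

This includes the lazy simple random walk on any increasing sequence of
connected graphs. Since loops may shrink, it also includes walks that keep one
stationary distribution while edges are inserted. For a nonempty target set
$A$ we study
\[
 U_T(A)=|A\setminus\{X_0,\dots,X_T\}|.
\]
If $V_t=V$ for all $t$, the \emph{cover time} is
$\tcov=\max_{x}\E[\min\{T:U_T(V)=0\}\mid X_0=x]$.

\paragraph{Terminology on electrical networks.}
Let $R_t(x,y)$ be the effective resistance in $c_t$. Put
$D_t=\max_{x,y\in V_t}R_t(x,y)$ and $D_{\le T}=\max_{t\le T}D_t$. Fix
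$o\in V_0$. The \emph{Gaussian free field} $\eta_t$ is the centered Gaussian
vector on $V_t$ with $\eta_t(o)=0$ and $\E(\eta_t(x)-\eta_t(y))^2=R_t(x,y)$.
For $A\subseteq V_t$ and $\lambda>0$ let
\[
 M_t(A)=\E\max_{x\in A}\eta_t(x),\qquad
 N_t(A,\lambda)=\text{the least median of }|\{x\in A:\eta_t(x)\ge\lambda\}|.
\]
Both depend only on the single network $c_t$.

\subsection{Our results}
\paragraph{Covering a set {\rm (Sections~\ref{sec:upper} and~\ref{sec:lower})}.}
The main theorem assumes nothing about the geometry or the growth schedule.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is $C=C(\eps)$ such that the following holds for
every growing network and every $T\ge1$.
\begin{enumerate}[label=(\arabic*)]
\item Let $A\subseteq V_0$. If $T\ge Cm_T\bigl(M_0(A)^2+D_{\le T}\bigr)$, then
$\Pr[U_T(A)=0]\ge1-\eps$ from every starting vertex.
\item Let $A\subseteq V_T$, and let $m>0$ satisfy
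\begin{equation}\label{eq:start}
 \Pr[X_0=x]\le d_0(x)/m\qquad\text{for all }x.
\end{equation}
If $T\le mM_T(A)^2/C$, then $\Pr[U_T(A)=0]\le\eps$.
\end{enumerate}
\end{theorem}

By shifting time, the theorem applies to any time window. The stationary start
satisfies~\eqref{eq:start} with $m=m_0$. Part~(2) is the main contribution. Its
targets need not exist at time $0$, and the initial and final networks need not
be comparable in any way.

\paragraph{The cover time {\rm (Section~\ref{sec:count})}.}
\begin{theorem}\label{thm:cover}
There is a universal constant $C$ such that every growing network on a fixed
vertex set $V$ with $|V|\ge2$ satisfies
\[
 \frac1C\,\min_{t\ge0}\bigl\{t+m_0M_t(V)^2\bigr\}\ \le\ \tcov\ \le\
 C\,\min_{t\ge0}\bigl\{t+m_\infty M_t(V)^2\bigr\},
\]
where $m_\infty=\lim_t m_t$.
\end{theorem}

This determines the order of $\tcov$ whenever the volume grows by a bounded
factor, however much the resistances change. For a constant sequence it is the
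theorem of~\cite{DLP}. The classical bound of Aleliunas et al.~\cite{AKLLR}
also survives.

\begin{corollary}\label{cor:AKLLR}
On any increasing sequence of connected simple graphs on $n$ vertices with
final edge set $E$, the lazy simple random walk has $\tcov=\Order(n|E|)$.
\end{corollary}

\paragraph{The number of missed vertices {\rm (Section~\ref{sec:count})}.}
\begin{theorem}\label{thm:count}
For every $\eps\in(0,1)$ there is $C=C(\eps)$ such that the following holds for
every growing network, $T\ge1$ and $\lambda>0$.
\begin{enumerate}[label=(\arabic*)]
\item If $A\subseteq V_0$ and $T\ge Cm_T(\lambda^2+D_{\le T})$, then from every
starting vertex $U_T(A)\le C\,N_0(A,\lambda)$ with probability at least $1-\eps$.
\item If $A\subseteq V_T$, \eqref{eq:start} holds and
$\lambda^2\ge C(T/m+D_T)$, then $U_T(A)\ge N_T(A,\lambda)/C$ with probability
at least $1-\eps$.
\end{enumerate}
\end{theorem}

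In the model of~\cite{KSS}, \emph{round} $n$ consists of $\func(n)$ steps on a
connected graph $G^{(n)}$ with vertices $v_1,\dots,v_n$ and edge set
$E^{(n)}\supseteq E^{(n-1)}$. Consider the lazy simple random walk. Let
$\thit(n)$ be its maximal hitting time on $G^{(n)}$, and let $N^{(n)}$ be the
quantity $N$ for $G^{(n)}$ with $o=v_1$.

\begin{corollary}\label{cor:KSS}
Suppose that $\func$ is nondecreasing, $\func(2n)\le K\func(n)$ and
$|E^{(2n)}|\le K|E^{(n)}|$ for $n\ge2$, and $\thit(n)=\order(n\func(n))$. Let
$A=\{v_{n+1},\dots,v_{2n}\}$ and $\lambda_n^2=n\func(n)/|E^{(n)}|$. Let $U$ be
the number of vertices of $A$ unvisited at the end of round $3n$. There is
$C=C(\eps,K)$ such that for all large $n$, with probability at least $1-\eps$,
\[
 N^{(3n)}(A,C\lambda_n)/C\ \le\ U\ \le\ C\,N^{(2n)}(A,\lambda_n/C).
\]
\end{corollary}

For rounds shorter than the hitting time, the bounds of~\cite{KSS} have order
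$\thit(n)/\func(n)$. Thus the last hypothesis describes the range in which
those bounds are $\order(n)$.

\subsection{Related works}
\paragraph{Cover times on static graphs.}
Matthews~\cite{Matthews} showed that hitting times determine the cover time
within a factor $\Order(\log n)$. Kahn, Kim, Lov\'asz and Vu~\cite{KKLV} reduced
the factor to $\Order((\log\log n)^2)$, and Ding, Lee and Peres~\cite{DLP} to a
constant. Zhai~\cite{Zhai} proved exponential concentration around the free
field prediction, again through the isomorphism theorem. Lehec~\cite{Lehec}
sought a proof without that theorem. He recovered the upper bound, and the
lower bound up to a factor $\log\log n$. To our knowledge,
Section~\ref{sec:lower} is the first such proof of the full lower bound, even
for a static network.

\paragraph{Cover times on dynamic graphs.}
If edges may be both inserted and deleted, the lazy simple random walk can have
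exponential cover time~\cite{AKL}. For lazy reversible chains with a common
stationary distribution, Shimizu and Shiraga~\cite{SS}, following Sauerwald and
Zanetti~\cite{SZ}, proved $\tcov=\Order(\max_t\thit(P_t)\log n)$. Growing
vertex sets were treated by Cooper and Frieze~\cite{CF} for web graph models,
and then in~\cite{KSS}. We know of no earlier constant-factor characterization
of the cover time for a general class of dynamic networks.

\paragraph{Other related works.}
Li and Park~\cite{LiPark} recently proved that walks among increasing
conductances inherit recurrence from the final network and transience from the
initial one; see also~\cite{DHMP,Moumeni}. Theorem~\ref{thm:main} is a
comparison of the same type for covering.

Several of our ingredients are known. Lemma~\ref{lem:LZ} adapts the
forward--backward martingales of Lyons and Zheng~\cite{LZ}.
Lemma~\ref{lem:burn} follows~\cite{SZ,SS}. Chaining of local times is used
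in~\cite{KKLV,BDNP,Lehec}. The combination of separated trees with Foster's
theorem comes from~\cite{DLP}. Capacity increments control the change of
harmonic functions also in~\cite{Moumeni}. Metropolis filters, and the
comparison of a planted model with a null model through likelihood ratios, are
standard. Zadik~\cite{Zadik} recently used a planted model to prove the
majorizing measure theorem.

\section{Local Times}\label{sec:local}
For a function $f$ on the vertices let
\begin{gather*}
 \Lap_tf(x)=\sum_yc_t(x,y)(f(x)-f(y)),\qquad
 \Gamma_t(f)(x)=\sum_yc_t(x,y)(f(x)-f(y))^2,\\
 \En_t(f)=\sum_xf(x)\Lap_tf(x)=\frac12\sum_x\Gamma_t(f)(x).
\end{gather*}
Thus $(I-P_t)f=\Lap_tf/(2d_t)$. Define the dual norm by
$\|\rho\|_t^2=\sup_f\{2\sum_x\rho(x)f(x)-\En_t(f)\}$. This equals
$\En_t(\varphi)$ if $\rho=\Lap_t\varphi$, and is infinite if there is no such
$\varphi$. In particular $\|\one_x-\one_y\|_t^2=R_t(x,y)$. For a sequence of
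functions $\rho=(\rho_t)$ put
\[
 Y_\tau[\rho]=\sum_{t<\tau}\left(\frac{\rho_t(X_t)}{2d_t(X_t)}
 +\frac{\rho_t(X_{t+1})}{2d_t(X_{t+1})}\right).
\]
Then $Y_\tau[\one_x]$ is the \emph{local time} at $x$. The lower bound will need
the next lemma for sequences that are not growing.

\begin{lemma}\label{lem:LZ}
Let $(c_t)$ be any sequence of networks on a finite set, and let $m>0$. The walk
may move arbitrarily from a vertex with $d_t(x)=0$. Put
$d_{-1}(x)=m\Pr[X_0=x]$. Let $\zeta$ be the first $t\in[0,T)$ with
$d_t(X_t)<d_{t-1}(X_t)$, and let $\zeta=T$ if there is none.
\begin{enumerate}[label=(\roman*)]
\item $\Pr[X_t=x,\,t<\zeta]$ and $\Pr[X_{t+1}=x,\,t<\zeta]$ are at most $d_t(x)/m$.
\item $\E\max_{\tau\le\zeta}Y_\tau[\rho]^2\le\frac{25}{m}\sum_{t<T}\|\rho_t\|_t^2$.
\item Suppose that the network is growing and $X_0$ has law $d_0/m_0$. For
distinct $x,y\in V_0$, $R=R_0(x,y)$ and $\alpha>0$,
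\[
 \E\exp\left(\frac\alpha2\left(\frac{Y_T[\one_x]}{1+\alpha R}-Y_T[\one_y]\right)\right)
 \le\sqrt{m_T/m_0}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We embed the walk in a stationary chain $(\xi_t)$. Its states are the pairs
$(x,u)$ with $0\le u<\max_{0\le t<T}d_t(x)/m$, equipped with counting measure
times Lebesgue measure. A state is \emph{active} at step $t$ if $u<d_t(x)/m$.
From an active state, move to $y$ according to $P_t(x,\cdot)$ and draw a new $u$
uniformly from $[0,d_t(y)/m)$. Inactive states do not move. Each of these
kernels $\tilde P_t$ is reversible for the above measure. Let $\Lambda$ be the
resulting finite measure on paths.

Restrict $\Lambda$ to the initial states with $u<d_{-1}(x)/m\le d_0(x)/m$. By
induction every step $t<\zeta$ is then active. So the first coordinate, up to
time $\zeta$, has the law of the walk restricted to $\{\zeta>0\}$. Stationarity
gives~(i).

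For (ii), let $\rho_t=\Lap_t\varphi_t$. Regard $\varphi_t$ as a function of
active states and extend it by zero. Put
\[
 a_t=\varphi_t(\xi_{t+1})-\tilde P_t\varphi_t(\xi_t),\qquad
 b_t=\varphi_t(\xi_t)-\tilde P_t\varphi_t(\xi_{t+1}).
\]
Under $\Lambda$ the $a_t$ are martingale differences, and the $b_t$ are
martingale differences in reversed time. Both have squared $L^2(\Lambda)$-norm
at most
$\int(\varphi_t(\xi_{t+1})-\varphi_t(\xi_t))^2\,\mathrm d\Lambda=\En_t(\varphi_t)/m$.
For the embedded walk and $\tau\le\zeta$ we have
$Y_\tau[\rho]=\sum_{t<\tau}(a_t+b_t)$. Write
$\sum_{t<\tau}b_t=\sum_{t<T}b_t-\sum_{\tau\le t<T}b_t$. By Doob's inequality,
the $L^2$-norm of the maximum is at most
$(2+1+2)(\sum_t\En_t(\varphi_t)/m)^{1/2}$.

For (iii), take $m=m_0$, so that $\zeta=T$ and $\Lambda$ has mass at most
$m_T/m_0$. On $V_t$ solve $\Lap_t\varphi_t=\one_x-\one_y$ with
$\varphi_t(y)=0$. Then $0\le\varphi_t\le R_t(x,y)\le R$. Put
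$f_t=1+\alpha\varphi_t$. The product
$\prod_tf_t(\xi_{t+1})/\tilde P_tf_t(\xi_t)$ has mean $1$ for the embedded
walk. By time reversal, $\prod_tf_t(\xi_t)/\tilde P_tf_t(\xi_{t+1})$ has
$\Lambda$-integral at most $m_T/m_0$. The Cauchy--Schwarz inequality gives
\[
 \E\prod_{t<T}\left(\frac{f_t}{P_tf_t}(X_t)\,\frac{f_t}{P_tf_t}(X_{t+1})\right)^{1/2}
 \le\sqrt{m_T/m_0}.
\]
It remains to note that
$\log\frac{f_t}{P_tf_t}\ge1-\frac{P_tf_t}{f_t}
\ge\frac{\alpha}{2d_t}\bigl(\frac{\one_x}{1+\alpha R}-\one_y\bigr)$.
\end{proof}

\section{Upper Bound Analysis}\label{sec:upper}
This section proves Theorem~\ref{thm:main}(1) from two lemmas on growing
networks. We may assume $|V_0|\ge2$. Then $m_tD_t\ge1$, because
$R_t(x,y)\ge1/d_t(x)$ for $x\ne y$.

\begin{lemma}\label{lem:burn}
Let $q_t=\sum_{x\in V_t}\Pr[X_t=x]^2/d_t(x)$. For any start and any $S\ge1$ we
have $q_S\le1/m_0+2D_{\le S}/S$.
\end{lemma}

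\begin{lemma}\label{lem:stat}
Suppose that $X_0$ has law $d_0/m_0$ and $m_S\le2m_0$. Put $\ell=S/m_0$. For
$A\subseteq V_0$,
\[
 \Pr[U_S(A)>0]\le400D_{\le S}/\ell+\Order\bigl(M_0(A)/\sqrt\ell\,\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $W=M_0(A)^2+D_{\le T}$, let $K\ge2$, and suppose $T\ge8Km_TW$. We first find
a long window in which the volume at most doubles. Put $s_0=0$,
$S_i=\lceil Km_{s_i}W\rceil$ and $s_{i+1}=s_i+2S_i$. Stop at the first $i$ with
$m_{s_{i+1}}\le2m_{s_i}$. Until then the volumes more than double, so by
induction $s_{i+1}\le4KW\sum_{j\le i}m_{s_j}\le8KWm_T\le T$. In particular the
procedure stops.

Let $s=s_i+S_i$ for the final $i$. Lemma~\ref{lem:burn}, applied from time
$s_i$, gives $q_s\le2/m_{s_i}\le4/m_s$. Let $p(x)$ be the probability of missing
a vertex of $A$ during $[s,s_{i+1}]$, given $X_s=x$. By the Cauchy--Schwarz
inequality,
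\[
 \Pr[U_T(A)>0]\le\E p(X_s)\le2\Bigl(\sum_xp(x)d_s(x)/m_s\Bigr)^{1/2}.
\]
Apply Lemma~\ref{lem:stat} from time $s$, with $\ell\ge KW/2$ and
$M_s(A)\le M_0(A)$. The sum is $\Order(K^{-1/2})$, so a large $K$ suffices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:burn}]
Let $f(x)=\Pr[X_t=x]/d_t(x)$ on $V_t$. Since $d_{t+1}\ge d_t$ and $P_t$ has
spectrum in $[0,1]$,
\[
 q_{t+1}\le\sum_x d_t(x)(P_tf(x))^2\le\sum_x d_t(x)f(x)P_tf(x)=q_t-\En_t(f)/2.
\]
Also $\max f\ge q_t$ and $\min f\le1/m_0$. Put $z_t=q_t-1/m_0$. If $z_S>0$, then
for all $t<S$ we have $z_t>0$ and $\En_t(f)\ge z_t^2/D_{\le S}$. Hence
$1/z_{t+1}\ge1/z_t+1/(2D_{\le S})$. Summing over $t$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stat}]
Write $Y(x)=\min\{Y_S[\one_x],\ell\}$ and fix $z\in A$. We have
$Y_S[(d_t/m_t)_t]=\sum_{t<S}1/m_t\ge\ell/2$. By convexity,
$\|\one_z-d_t/m_t\|_t^2\le D_t$. So Lemma~\ref{lem:LZ}(ii) gives
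$\Pr[Y(z)<\ell/4]\le400D_{\le S}/\ell$.

Let $x\ne y$, $R=R_0(x,y)$, $0<u\le\ell$ and $\alpha=u/(2\ell R)$. If
$Y(x)-Y(y)\ge u$, then $Y_S[\one_y]\le\ell$ and
\[
 \frac{Y_S[\one_x]}{1+\alpha R}-Y_S[\one_y]\ge\frac{u-\alpha R\ell}{1+\alpha R}\ge\frac u3.
\]
By Lemma~\ref{lem:LZ}(iii) this has probability at most
$\sqrt2\exp(-u^2/(12\ell R))$. Lemma~\ref{lem:MM} now gives
$\E\max_{x\in A}|Y(x)-Y(z)|=\Order(\sqrt\ell\,M_0(A))$. If $Y(z)\ge\ell/4$ and
some vertex of $A$ is missed, this maximum is at least $\ell/4$. Markov's
inequality finishes the proof.
\end{proof}

\section{Lower Bound Analysis}\label{sec:lower}
This section proves Theorem~\ref{thm:main}(2). We arrange part of $A$ in a tree
and attach a modified walk to every node. The root carries the original walk.
Each child $w$ makes the walk more reluctant to approach a set $F_w$, and the
walk at a leaf avoids one vertex altogether. The modifications made by siblings
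act in disjoint regions, so their likelihood ratios have orthogonal increments.
Hence the \emph{average} of the children's laws is close to the law of the
parent. This requires the likelihood ratios to be moderate, which we deduce from
concentration of local times. At early times resistances may be too large for
concentration. We show that at those times it is cheap to forbid $F_w$ entirely.

\paragraph{Normalization.}
Let $V=V_T$. Multiplying $m$ and all conductances by $T/m$ changes neither the
walk nor $mM_T(A)^2$. So we assume $m=T$, and must show that the event
$\Cov=\{U_T(A)=0\}$ has probability at most $\eps$ when $M_T(A)$ exceeds a
constant depending on $\eps$. We may also assume $c_t(x,y)>0$ for all
$x,y\in V$. Indeed, adding a constant to all conductances
preserves~\eqref{eq:start}, and both $\Pr[\Cov]$ and $M_T(A)$ converge to their
original values as that constant tends to zero. Finally we assume $T\ge|A|-1$,
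since otherwise $\Cov$ is impossible.

\subsection{Filtered walks}
A \emph{filter} is a sequence $\psi$ of functions $\psi_t:V\to[0,1]$,
$0\le t<T$. We put $\psi_{-1}=1$. The filtered walk has the same initial law and
proposal rule as the original one. At step $t$ it accepts a move from $x$ to $y$
with probability $1/2$ if $\psi_t(y)\ge\psi_t(x)$, and with probability
$\psi_t(y)^2/(2\psi_t(x)^2)$ otherwise. Let $Q^\psi$ be the joint law of $X_0$,
\emph{the proposals and the decisions}.

The filtered walk is the walk on the networks with
\[
 d^\psi_t(x)=\psi_t(x)^2d_t(x),\qquad
 c^\psi_t(x,y)=\min\{\psi_t(x),\psi_t(y)\}^2c_t(x,y)\quad(x\ne y).
\]
Let $\zeta(\psi)$ be the first $t\in[0,T)$ with $\psi_t(X_t)<\psi_{t-1}(X_t)$,
or $T$ if there is none. By~\eqref{eq:start} and monotonicity of $d_t$, it is at
most the time $\zeta$ of Lemma~\ref{lem:LZ} for these networks. So parts (i)
and (ii) of that lemma hold with $m=T$ and $\zeta(\psi)$.

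We call a filter $\psi'=\psi-G$ a \emph{lowering} of $\psi$ if each $G_t$ is
nonnegative and supported on the set where $\psi_t$ attains its minimum. Let
$\chi_t(x)$ be the variance, under $Q^\psi$ and given $X_t=x$, of the likelihood
ratio of step $t$ of $Q^{\psi'}$ with respect to $Q^\psi$. We call $\chi_t(X_t)$
the \emph{cost} of step $t$.

\begin{lemma}\label{lem:filter}
For a lowering, the likelihood ratio of step $t$ equals $1$ unless the proposed
vertex lies in $\supp G_t$. Moreover $\chi_t\le1$ and
$d^{\psi'}_t\chi_t\le4\Gamma_t(G_t)$. Consequently, for any set $I$ of steps,
\begin{equation}\label{eq:cost}
 \E_{Q^{\psi'}}\sum_{t\in I,\ t<\zeta(\psi')}\chi_t(X_t)\le\frac8T\sum_{t\in I}\En_t(G_t).
\end{equation}
\end{lemma}
\begin{proof}
Omit $t$ and consider a proposal from $x$ to $y$. Suppose $G(y)\le G(x)$. Then
either both values vanish, or $\psi(x)\le\psi(y)$ and $\psi'(x)\le\psi'(y)$. In
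both cases the acceptance probability is unchanged.

Suppose $G(y)>G(x)$. Let $\beta=\min\psi=\psi(y)>0$ and $f=1-G/\beta$, so that
$\psi'=\psi f$. The acceptance probability changes from
$p=\beta^2/(2\psi(x)^2)\le1/2$ to $p'=pf(y)^2/f(x)^2$. Given the proposal, the
likelihood ratio has mean $1$ and variance
\[
 \frac{(p-p')^2}{p(1-p)}\le2p\left(1-\frac{f(y)^2}{f(x)^2}\right)^2
 \le\min\left\{1,\ \frac{4(G(x)-G(y))^2}{\psi'(x)^2}\right\}.
\]
Averaging over $y$ gives the bounds on $\chi_t$, and Lemma~\ref{lem:LZ}(i)
gives~\eqref{eq:cost}.
\end{proof}

This already settles the case of large diameter.

\begin{lemma}\label{lem:two}
For distinct $x,y\in A$ we have $\Pr[\Cov]\le8/\sqrt{R_T(x,y)}$.
\end{lemma}
\begin{proof}
Let $g:V\to[0,1]$ and suppose $p=\Pr[g(X_0)=0]>0$. Condition on $g(X_0)=0$.
The walk with the constant filter $1-g$ then never visits $\{g=1\}$. Relative
entropy is at most the $\chi^2$-divergence. So by the chain rule
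and~\eqref{eq:cost}, the relative entropy of this walk with respect to the
original one is at most $8\En_T(g)/p$. Pinsker's inequality yields
\[
 \Pr[g(X_0)=0\text{ and the walk visits }\{g=1\}]\le p\sqrt{4\En_T(g)/p}\le2\sqrt{\En_T(g)}.
\]
Take $h:V\to[0,1]$ with $h(x)=0$, $h(y)=1$ and $\En_T(h)=1/R_T(x,y)$. Apply the
bound to $(2h-1)_+$ and to $(1-2h)_+$. One of them vanishes at $X_0$.
\end{proof}

\subsection{A tree of filters}
The following lemma, proved in Section~\ref{sec:tree}, contains all the
geometry. A \emph{cutoff} for a set $F$ is a function $V\to[0,1]$ that equals
$1$ on $F$.

\begin{lemma}\label{lem:tree}
Let $\delta\in(0,1)$ and let $k_0$ exceed a universal constant. There is
$K=K(\delta,k_0)$ such that if $M_T(A)\ge K(1+\max_{x,y\in A}\sqrt{R_T(x,y)})$,
then there is a finite rooted tree, whose root is not a leaf, with the following
data.

Every node $v$ has a nonempty set $F_v\subseteq A$, contained in the set of its
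parent, and a time $t_v\in\{0,\dots,T\}$. At a leaf, $|F_v|=1$ and $t_v=0$. The
time of the root is denoted by $t_*$. Every inner node $v$ has an integer level
$k=k(v)\ge k_0$, numbers $a_v,\kappa_v>0$, a vertex $z_v\in F_v$ and a time
$t_v^-\le t_v$. Some children $w$ of $v$ are called \emph{isolated} and have
$t_w=0$. The others have $t_w=t_v^-$. Let $\beta_v$ be $1$ minus the sum of $a$
over the proper ancestors of $v$. Every inner node $v$ satisfies:
\begin{enumerate}[label=(T\arabic*)]
\item It has at least $\exp(2^k)$ children. Each inner child $w$ has $k(w)>k$
and $\kappa_w\ge8\kappa_v$.
\item Its children $w$ have cutoffs $g_w$ for $F_w$ with disjoint supports,
$g_w(z_v)=0$ and $\En_T(g_w)\le\kappa_v$. Also $a_v^2\kappa_v\le\delta2^k$.
\item Either $a_v=\beta_v$ and all children are leaves ($v$ is \emph{terminal}),
or $\beta_v-a_v\ge k^{-2}$ and no child is a leaf.
\item $R_t(x,y)\le2^{-k/4}$ for $x,y\in F_v$ and $t_*\le t<T$.
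\item $(t_v-t_v^-)\kappa_v\le2k^42^{3k/4}\,T$.
\item The isolated children are partitioned into \emph{bundles} of size at least
$\exp(2^{1+k/2})$. They have cutoffs $g'_w$ for $F_w$ whose supports are disjoint
within each bundle, with $\En_t(g'_w)\le256\cdot2^{k/4}$ for $t<t_v^-$.
\end{enumerate}
\end{lemma}

We fix $\theta=3/\eps$ and $\delta=1/(2048(\theta+1))$, and take such a tree.

\paragraph{Harmonic functions at late times.}
Call step $t$ \emph{late} if $t_*\le t<T$. A \emph{$k$-block} is a maximal set of
late steps with the same value of $\lfloor2^{k^2}t/T\rfloor$. The partitions into
blocks are nested as $k$ increases.

For late $t$ we define functions from the root downward. At the root let
$\hat h_t=1$. For a child $w$ of a node $v$ of level $k$, let $h^w_t$ minimize
$\En_t$ among the functions that equal $1$ on $F_w$ and vanish outside
\[
 \supp g_w\cap\{\hat h^v_t\ge1/2\}.
\]
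Let $\hat h^w_t=h^w_{\hat t}$, where $\hat t$ is the last step of the $k$-block
of $t$. Both are cutoffs for $F_w$. The displayed set is constant on each
$(k-1)$-block, so $h^w_t$ and $\hat h^w_t$ obey the same constraints. We claim
\begin{equation}\label{eq:harm}
 \En_t(h^w_t)\le\En_t(\hat h^w_t)\le2\kappa_v,\qquad
 \sum_{t\text{ late}}\En_t(\hat h^w_t-h^w_t)\le2\kappa_v2^{-k}\,T.
\end{equation}
By induction and (T1), $\En_t(\hat h^v_t)\le\kappa_v/4$. So the test function
$\min\{g_w,(2\hat h^v_t-1)_+\}$ has energy at most $\kappa_v+\kappa_v$ at every
late time. Since $\En_t\le\En_{\hat t}$, this gives the first claim. By
minimality of $h^w_t$,
\[
 \En_t(\hat h^w_t-h^w_t)=\En_t(\hat h^w_t)-\En_t(h^w_t)
 \le\En_{\hat t}(h^w_{\hat t})-\En_t(h^w_t).
\]
On each of the at most $2^{(k-1)^2}$ blocks of level $k-1$, the quantity
$\En_t(h^w_t)$ is nondecreasing and lies in $[0,2\kappa_v]$. A $k$-block has at
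most $2^{-k^2}T$ steps besides its last. The second claim follows, as
$(k-1)^2-k^2\le-k$.

\paragraph{The filters.}
The filter of the root is $1$. For a child $w$ of $v$ let $\psi^w=\psi^v-G^w$,
where
\[
 G^w_t=\begin{cases}
 g'_w&\text{if $t<t_v^-$ and $w$ is isolated},\\
 g_w&\text{if $t_v^-\le t<t_v$},\\
 a_v\min\{1,2\hat h^w_t\}&\text{if $t$ is late},\\
 0&\text{otherwise}.
 \end{cases}
\]
Two facts follow by induction down the tree. For $t<t_v$ we have $\psi^v_t=1$.
For late $t$ we have $\psi^v_t\ge\beta_v$, with equality on
$\{\hat h^v_t\ge1/2\}\supseteq F_v$. In particular $\psi^w$ is a lowering of
$\psi^v$. A further induction shows that $\psi^v_t=0$ on $F_v$ for
$t_v\le t<t_*$. A leaf has $t_v=0$ and $\beta_v=0$, so its filter vanishes on
$F_v$ at all times.

Write $Q_v=Q^{\psi^v}$ and $\zeta_v=\zeta(\psi^v)$. For an inner node define
\[
 Y^v_\tau=\sum_{t_*\le t<\tau}\frac{\one[X_t=z_v]+\one[X_{t+1}=z_v]}{2\beta_v^2d_t(z_v)},
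\]
and put $Y^v=0$ at a leaf. Let $\theta_v$ be $\theta$ plus the sum of $k^{-2}$
over the levels of the proper ancestors of $v$. Then $\theta_v\le\theta+1$. Put
\[
 \mathcal G_v=\{\zeta_v=T,\ Y^v_T\le\theta_v\},\qquad p_v=Q_v[\Cov\cap\mathcal G_v].
\]

\begin{lemma}\label{lem:step}
For an inner node $v$ of level $k$,
\[
 p_v\le\max_{w\text{ child of }v}p_w+\Order(k^82^{-k/4})
 +256\delta\cdot\one[v\text{ is terminal}],
\]
with a universal implied constant.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Choose $k_0$ so large that the terms $\Order(k^82^{-k/4})$, $k\ge k_0$, sum to
at most $\eps/3$. By Lemma~\ref{lem:two} we may assume $R_T\le(8/\eps)^2$ on
$A$. Then Lemma~\ref{lem:tree} applies once $M_T(A)$ exceeds a constant
depending only on $\eps$.

At a leaf, Lemma~\ref{lem:LZ}(i) shows that $F_v$ is $Q_v$-almost surely missed
on $\{\zeta_v=T\}$, so $p_v=0$. Levels increase along each path, and each path
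has one terminal node. Hence Lemma~\ref{lem:step} gives
$p_v\le\eps/3+256\delta\le2\eps/3$ at the root. There $Q_v$ is the original law
and $\zeta_v=T$, and $\E Y^v_T\le1$ by Lemma~\ref{lem:LZ}(i). Therefore
$\Pr[\Cov]\le2\eps/3+1/\theta=\eps$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:step}}
Put $b'=2^{k/2}$ and $b=2^{k-1}$. For a child $w$ let
$\cost^w_\tau=\sum_{t<\tau}\chi_t(X_t)$, for the lowering from $\psi^v$ to
$\psi^w$. The \emph{budget} at time $\tau$ is $b'$ if $\tau\le t_v^-$, and $b$
otherwise. Let $\tau_w$ be the first $\tau\le T$ at which $\cost^w_\tau$ exceeds
the budget, with $\tau_w=\infty$ if there is none. Let $\hat Q_w$ follow the
rule of $Q_w$ at the steps $t<\tau_w$ and the rule of $Q_v$ afterwards. Let
$Z^w_\tau$ be its likelihood ratio with respect to $Q_v$ up to time $\tau$. A bar
denotes the average over the children $w$.

\paragraph{Step 1: the mixture is close to $Q_v$.}
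Under $Q_v$, the process $Z^w$ is a martingale and
$(Z^w_\tau)^2\exp(-\cost^w_{\tau\wedge\tau_w})$ is a supermartingale. Since one
step costs at most $1$,
\begin{equation}\label{eq:second}
 \E_{Q_v}(Z^w_{t_v^-})^2\le\mathrm e^{b'+1},\qquad
 \E_{Q_v}(Z^w_T)^2\le\mathrm e^{b+1}.
\end{equation}
By Lemma~\ref{lem:filter}, if $G^w_t$ and $G^{w'}_t$ have disjoint supports,
then at most one of $Z^w,Z^{w'}$ changes at step $t$.

Before time $t_v^-$, the martingales in one bundle therefore have orthogonal
increments. A bundle has at least $\mathrm e^{2b'}$ members, so its average has
variance at most $\mathrm e^{1-b'}$ at time $t_v^-$. Children that are not
isolated have $Z^w_{t_v^-}=1$. By convexity,
$\E_{Q_v}(\bar Z_{t_v^-}-1)^2\le\mathrm e^{1-b'}$.

From time $t_v^-$ on, $\supp G^w_t\subseteq\supp g_w$, so all the martingales
have orthogonal increments. There are at least $\mathrm e^{2b}$ of them, so
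$\E_{Q_v}(\bar Z_T-\bar Z_{t_v^-})^2\le\mathrm e^{1-b}$. Consequently
\begin{equation}\label{eq:mix}
 p_v\le\overline{\hat Q_w[\Cov\cap\mathcal G_v]}+\Order(\mathrm e^{-b'/2}).
\end{equation}

\paragraph{Step 2: the filter rarely drops at the walker's position.}
Let $\mathcal B_w$ be the event that $G^w_t(X_t)>G^w_{t-1}(X_t)$ for some
$t\in[0,T)$, where $G^w_{-1}=0$. It can happen in two ways. The first is that
$w$ is isolated and $X_0\in\supp g'_w$. By (T6) this has average probability at
most $\mathrm e^{-2b'}$. The second is that $X_t\in\supp g_w$, where $t$ is
$t_v^-$ or the first step of a $k$-block. These at most $2^{k^2}+1$ times do not
depend on $w$. So by (T2) the second event has average $Q_v$-probability at most
$(2^{k^2}+1)\mathrm e^{-2b}$. By~\eqref{eq:second} and the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:drop}
 \overline{\hat Q_w[\mathcal B_w]}\le\mathrm e^{-2b'}
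 +\bigl((2^{k^2}+1)\mathrm e^{1-b}\bigr)^{1/2}=\Order(2^{-k}).
\end{equation}
On $\mathcal G_v\setminus\mathcal B_w$ we have $\zeta_w=T$. Define
\[
 \mathcal D_w=\{\zeta_w=T,\ Y^w_T-Y^v_T>k^{-2}\},\qquad
 \mathcal S_w=\{\tau_w\le\zeta_w,\ Y^v_{\tau_w}\le\theta_v\}.
\]
The laws $\hat Q_w$ and $Q_w$ agree on subsets of $\{\tau_w=\infty\}$. They also
agree on $\mathcal S_w$, which is determined at time $\tau_w$. Splitting
according to whether $\tau_w=\infty$, we get
\begin{equation}\label{eq:split}
 \hat Q_w[\Cov\cap\mathcal G_v]\le\hat Q_w[\mathcal B_w]+p_w
 +Q_w[\mathcal D_w]+Q_w[\mathcal S_w].
\end{equation}
It remains to bound the last two terms. From now on we work under $Q_w$, and
$Y_\tau[\cdot]$ refers to the networks filtered by $\psi^w$. The symbols
$\Lap_t,\Gamma_t,\En_t,\|\cdot\|_t$ still refer to $c_t$.

\paragraph{Step 3: local times change little.}
If $v$ is terminal, then $\mathcal D_w$ is empty. Otherwise (T3) gives
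$\psi^w_t\ge k^{-2}$ at late times, so the filtered energy is at least
$k^{-4}\En_t$. For $\rho$ vanishing at the other times, Lemma~\ref{lem:LZ}(ii)
gives
\begin{equation}\label{eq:conc}
 \E_{Q_w}\max_{\tau\le\zeta_w}Y_\tau[\rho]^2\le25k^4\max_{t}\|\rho_t\|_t^2.
\end{equation}
At late times $\psi^w_t(z_w)=\beta_w$, and $\psi^w_t(z_v)=\beta_v$ because
$g_w(z_v)=0$. So $Y^w-Y^v=Y[\rho]$, where $\rho_t=\one_{z_w}-\one_{z_v}$ for
late $t$. By (T4), \eqref{eq:conc} and Markov's inequality,
\begin{equation}\label{eq:D}
 Q_w[\mathcal D_w]\le25k^82^{-k/4}.
\end{equation}

\paragraph{Step 4: the budget is rarely exceeded.}
Since $b'\le b/4$, on $\mathcal S_w$ one of the following holds for the steps
$t<\tau_w$:
\begin{enumerate}[label=(\alph*),nosep]
\item those with $t<t_v^-$ cost more than $b'$;
\item those with $t_v^-\le t<t_v$ cost more than $b/4$;
\item the late ones cost more than $b/2$.
\end{enumerate}
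All these steps precede $\zeta_w$, so \eqref{eq:cost} and Markov's inequality
apply. By (T6), case (a) has probability $\Order(2^{-k/4})$. By (T5), case (b)
has probability $\Order(k^42^{-k/4})$. At late times
$\En_t(G^w_t)\le8a_v^2\kappa_v\le8\delta2^k$ by~\eqref{eq:harm}, so case (c) has
probability at most $256\delta$. This suffices when $v$ is terminal.

For nonterminal $v$ we need a bound that is summable over the levels. Write
$a=a_v$, $h_t=h^w_t$ and $\hat h_t=\hat h^w_t$. By Lemma~\ref{lem:filter}, at
late times
\begin{equation}\label{eq:late}
 d^{\psi^w}_t\chi_t\le32a^2\,\Gamma_t(\hat h_t-h_t)+32a^2\,\Gamma_t(h_t).
\end{equation}
By Lemma~\ref{lem:LZ}(i) and~\eqref{eq:harm}, the first term contributes at most
$128a^2\kappa_v2^{-k}\le128$ to the expected cost before $\zeta_w$. For the
second term use the identity
\[
 \Gamma_t(h_t)=2h_t\Lap_th_t-\Lap_t(h_t^2).
\]
Outside $F_w$ either $h_t=0$ or $\Lap_th_t=0$, and on $F_w$ the function $h_t$
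is maximal. So $h_t\Lap_th_t$ is nonnegative and supported on
$F_w\subseteq F_v$. Its total mass is $\En_t(h_t)\le2\kappa_v$. Also
$\En_t(h_t^2)\le4\En_t(h_t)$. For late $t$ put
$\rho_t=a^2(\Gamma_t(h_t)-2\En_t(h_t)\one_{z_v})$. By (T4), (T2) and $a\le1$,
\[
 \|\rho_t\|_t\le a^2\bigl(4\kappa_v2^{-k/8}+2\sqrt{2\kappa_v}\,\bigr)\le7\cdot2^{7k/8}.
\]
Since $\Gamma_t(h_t)\ge0$, its sum along the walk, divided at each step by
$d^{\psi^w}_t$, is at most twice the corresponding $Y$. So on $\mathcal S_w$ the
second term of~\eqref{eq:late} contributes at most
\[
 256a^2\kappa_vY^v_{\tau_w}+64\,Y_{\tau_w}[\rho]
 \le\frac b4+64\max_{\tau\le\zeta_w}|Y_\tau[\rho]|
\]
to the cost before $\tau_w$, by the choice of $\delta$. In case (c), either the
contribution of the first term or $64\max_{\tau\le\zeta_w}|Y_\tau[\rho]|$ must
therefore exceed $b/8$. By Markov's inequality and~\eqref{eq:conc}, this has
probability $\Order(2^{-k})+\Order(k^42^{-k/4})$.

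Thus $Q_w[\mathcal S_w]\le\Order(k^42^{-k/4})+256\delta\cdot\one[v\text{ is terminal}]$.
Together with \eqref{eq:mix}, \eqref{eq:drop}, \eqref{eq:split}
and~\eqref{eq:D}, this proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:tree}}\label{sec:tree}
We first turn separation into disjoint cutoffs.

\begin{lemma}\label{lem:foster}
In a finite connected network, let $x_1,\dots,x_n$ have pairwise resistances at
least $r$. Let $F_i$ lie within resistance $r/64$ of $x_i$. Then at least $n/2$
of the sets $F_i$ have cutoffs with disjoint supports and energy at most $64/r$.
\end{lemma}
\begin{proof}
Let $f_i$ equal $1$ at $x_i$ and $0$ at the other $x_j$, and be harmonic
elsewhere. Then $f_i\ge0$ and $\sum_if_i=1$. Let $\tilde c$ be the reduced
network on $\{x_1,\dots,x_n\}$. By Foster's theorem (Lemma~\ref{lem:elec}),
$\sum_i\En(f_i)=2\sum_{i<j}\tilde c(x_i,x_j)\le2n/r$. So $\En(f_i)\le4/r$ for at
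least half of the indices. For these, $(1-f_i)^2\le(4/r)(r/64)$ on $F_i$, that
is, $f_i\ge3/4$ there. Take $\min\{1,(4f_i-2)_+\}$. The supports $\{f_i>1/2\}$
are disjoint.
\end{proof}

\paragraph{Step 1: a separated tree.}
Give $A$ the metric $\sqrt{R_T}$, and let $\Delta$ be its diameter. A
\emph{separated tree} is a finite rooted tree whose leaves are points of $A$,
with the following structure. Let $F_v$ be the set of leaves below $v$. Each
inner node $v$ has an integer level $k\ge0$, a scale $r_v>0$ and $2^{2^{k+1}}$
children. Their sets $F_w$ lie in balls of radius $r_v/8$ whose centers are at
pairwise distance at least $r_v$. Levels strictly increase along each path. The
\emph{value} of the tree is the minimum of $\sum_vr_v2^{k(v)/2}$ over paths from
the root to a leaf.

Let $\Phi_k(H)$ be the supremum of the values of separated trees with all leaves
in $H$ and all levels at least $k$. A single leaf has value $0$. Joining trees
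under a new root verifies the hypothesis of Lemma~\ref{lem:growth}. Together
with Lemma~\ref{lem:MM}, this gives a separated tree of value at least
$M_T(A)/L-\Delta$, for a universal constant $L$.

Scales are at most $\Delta$. If $w$ is an inner child of $v$, then
$r_w\le\diam F_w+r_w/4\le r_v/4+r_w/4$, so $r_w\le r_v/3$. Put
$\kappa_v=64/r_v^2$, so that $\kappa_w\ge8\kappa_v$. At each inner node, keep
half of the children, with the cutoffs $g_w$ given by Lemma~\ref{lem:foster}.
From now on the sets $F_w$ only shrink, so the $g_w$ remain cutoffs.

\paragraph{Step 2: choosing the numbers $a_v$.}
Put $a'_v=\sqrt\delta\,r_v2^{k/2}/16$, so that $(2a'_v)^2\kappa_v=\delta2^k$.
Call $v$ \emph{useful} if $k\ge k_0$ and $a'_v\ge k^{-2}$. A useful node has
$\kappa_v\le k^42^k$. On any path the other nodes contribute
$\Order(1+2^{k_0/2}\Delta)$ to $\sum a'_v$. So for large $K$ the useful nodes
contribute at least $32$. Color each leaf by a residue modulo $32$ such that the
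useful nodes on its path with levels in that class contribute at least $1$.

From the leaves upward, give each node the most frequent color among its
children, and delete the children of other colors with their subtrees. All
remaining leaves have one color. Now suppress every inner node that is not
useful or whose level is in another class: keep one of its children, and let
that child take over its place and its cutoff. Every remaining inner node is
useful and has at least $2^{2^{k+1}}/64$ children. Along each path, levels
increase by at least $32$ at each step and $\sum a'_v\ge1$.

Next go downward from the root, where $\beta=1$. If $a'_v\le\beta_v/2$, put
$a_v=a'_v$. Then $\beta_v-a_v\ge a'_v\ge k^{-2}$. No child is a leaf, since the
sum of $a'$ so far is less than $1$. If $a'_v>\beta_v/2$, put $a_v=\beta_v$ and
replace the subtree of each child by one of its leaves. In both cases
$a_v^2\kappa_v\le\delta2^k$, and (T3) holds.

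\paragraph{Step 3: pruning in time.}
From the leaves upward, we delete further children and assign times
$s_v\in\{0,\dots,T\}$ with three properties. Leaves have $s_v=0$. Children have
$s_w\le s_v$. If an inner node $v$ has $s_v<T$, then $F_v$ has
$R_{s_v}$-diameter at most $2^{-k(v)/4}$.

Let $v$ have level $k$, and suppose its children have been treated. Put
\[
 \sigma=2^{-k/4},\qquad J=\lceil2^{k/4}\rceil,\qquad
 B=\lceil\exp(2^{1+k/2})\rceil,\qquad T_j=\lceil jT/J\rceil\quad(0\le j\le J).
\]
The number of children shows that $T\ge|A|-1\ge J$. Hence $T_{J-1}<T$ and
$T_j-T_{j-1}\le2\sigma T$.

For $j<J$, call a family of children \emph{$j$-tight} if each member has
$s_w\le T_j$ and the union of their sets has $R_{T_j}$-diameter at most
$\sigma$. Call every family $J$-tight. Let $n_j$ be the largest size of a
$j$-tight family. Choose $j$ to maximize $n_j(4B)^{-j}$. Then
\begin{equation}\label{eq:nj}
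 n_j\ge(4B)^{-J}\,2^{2^{k+1}}/64,\qquad\text{and}\qquad
 n_{j-1}\le n_j/(4B)\ \text{ if }j\ge1.
\end{equation}
Keep only a $j$-tight family of size $n_j$. Put $s_v=T_j$, and put
$s_v^-=T_{j-1}$, or $s_v^-=0$ if $j=0$. Delete one member of the family and take
a point of its set as $z_v$. The cutoffs of the other members vanish at $z_v$.

If $j=0$, no child is isolated. If $j\ge1$, call the remaining children with
$s_w\le s_v^-$ isolated, and choose a point $x_w\in F_w$ for each of them. In
the network at time $s_v^-<T$, each of their sets has resistance diameter at
most $2^{-(k+32)/4}=\sigma/256$. Join two isolated children if their points are
within resistance $\sigma/4$ in that network. Every closed neighborhood in this
graph is $(j-1)$-tight, so by~\eqref{eq:nj} it has size at most $n_j/(4B)$. Any
$n_j/2$ or more isolated children therefore contain an independent set of size
$2B$. Extract such sets until fewer than $n_j/2$ isolated children are left
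over, and delete the leftovers. Apply Lemma~\ref{lem:foster} with $r=\sigma/4$
to each extracted set. Keep $B$ of its members, with cutoffs $g'_w$ of energy at
most $256/\sigma$ at time $s_v^-$. They form a bundle.

Finally redefine $F_v$ as the union of $\{z_v\}$ and the sets of the surviving
children. The three properties hold at $v$. At least $(n_j/2-1)/2$ children
survive. Since $J\log(4B)=\Order(2^{3k/4})$ and $2\log2>1$, \eqref{eq:nj} shows
that this number is at least $\exp(2^k)$ when $k_0$ is large.

\paragraph{Step 4: the times $t_v$.}
At the root put $t_v=s_v$. Going downward, put $t_v^-=\min\{t_v,s_v^-\}$. Put
$t_w=0$ for isolated children and $t_w=t_v^-$ for the others. The latter have
$s_w\ge s_v^-$, so $t_v\le s_v$ at every node. In particular $t_v=0$ at the
leaves. Property (T4) holds because $s_v\le t_*$. Property (T5) holds because
$t_v-t_v^-\le s_v-s_v^-\le2\cdot2^{-k/4}T$ and $\kappa_v\le k^42^k$. Property
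(T6) holds because $t_v^-\le s_v^-$. Properties (T1)--(T3) were established
above.\qed

\section{The Cover Time and the Number of Missed Vertices}\label{sec:count}
\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Write $M_t=M_t(V)$, and let $C_1$ be the constant of Theorem~\ref{thm:main} for
$\eps=1/2$. Since $\E\max\{\eta_t(x),\eta_t(y)\}=\sqrt{R_t(x,y)/2\pi}$, we have
$1/m_t\le D_t\le2\pi M_t^2$. Both $D_t$ and $M_t$ are nonincreasing. So in every
window of length $\lceil(1+2\pi)C_1m_\infty M_t^2\rceil$ after time $t$, the walk
covers $V$ with probability at least $1/2$ from any start. Using consecutive
windows gives the upper bound.

For the lower bound, let $S$ be the least positive integer with
$m_0M_S^2<C_1S$. Then $\min_t\{t+m_0M_t^2\}\le(1+C_1)S$. If $S\ge2$, apply
Theorem~\ref{thm:main}(2) with $T=S-1$ and the stationary start to get
$\tcov\ge S/2$. If $S=1$, this bound is trivial.
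\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AKLLR}]
Let $i(x)\le2n$ be the time at which a depth-first tour of a spanning tree of
the initial graph first reaches $x$. Then $R_0(x,y)\le|i(x)-i(y)|$. Comparison
with Brownian motion (Lemma~\ref{lem:gauss}) gives $M_0(V)^2=\Order(n)$. Take
$t=0$ in Theorem~\ref{thm:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We apply Theorem~\ref{thm:main} to a random subset $A'\subseteq A$. It contains
each vertex with probability $p$, independently of everything else. Put
$M_t(\emptyset)=0$. Call $x$ \emph{high} if the relevant field is at least
$\lambda$ at $x$. Write $U=U_T(A)$. Given the walk, $A'$ is covered with
probability $(1-p)^U$.

(1) Let $N=N_0(A,\lambda)$. Take $p=1/(2N)$ if $N\ge1$, and $p=1$ if $N=0$. Then
$A'$ contains no high point with probability at least $1/4$. By
Lemma~\ref{lem:gauss} and Chebyshev's inequality, a fixed set with
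$M_0>\lambda+4\sqrt{D_0}$ contains no high point with probability at most
$1/16$. So the event $\mathcal H=\{M_0(A')\le\lambda+4\sqrt{D_0}\}$ has
probability at least $1/8$. For large $C$, Theorem~\ref{thm:main}(1) shows that
each set satisfying $\mathcal H$ is covered with probability at least
$1-\eps/16$. As $\mathcal H$ is independent of $U$,
\[
 \tfrac18\Pr[U>CN]\le\Pr[\mathcal H,\ A'\text{ not covered}]
 +\Pr[U>CN,\ A'\text{ covered}]\le\eps/16+\mathrm e^{-C/2}.
\]

(2) Let $N=N_T(A,\lambda)$. We may assume $N\ge1$, and we take $p=1/N$. Then
$A'$ contains a high point with probability at least $(1-1/\mathrm e)/2>0.3$. A
fixed set with $M_T<\lambda/2$ contains one with probability at most
$4D_T/\lambda^2\le0.1$. So $\mathcal H=\{M_T(A')\ge\lambda/2\}$ has probability
at least $1/5$. For large $C$, Theorem~\ref{thm:main}(2) gives
\[
 \tfrac15\Pr[U<N/C]\le\Pr[\mathcal H,\ A'\text{ covered}]
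 +\Pr[U<N/C,\ A'\text{ not covered}]\le\eps/10+1/C.
\]
In both cases a large $C$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KSS}]
For $n/2\le i\le3n$, the volume of $G^{(i)}$ is $\Theta(|E^{(n)}|)$ and
$\func(i)=\Theta(\func(n))$. By the commute time identity, the resistance
diameter of $G^{(i)}$ is at most $\thit(i)/|E^{(i)}|=\order(\lambda_n^2)$. Freeze
the graph after round $3n$. The upper bound is Theorem~\ref{thm:count}(1)
applied to rounds $2n,\dots,3n$.

Let $\nu$ be the law of the walk at the start of round $n+1$, and let $d$ be the
degree function at that time. Lemma~\ref{lem:burn}, applied to rounds
$\lceil n/2\rceil,\dots,n$, gives $q=\sum_x\nu(x)^2/d(x)=\Order(1/|E^{(n)}|)$.
The vertices with $\nu(x)>4qd(x)/\eps$ have $\nu$-mass at most $\eps/4$.
Conditioned on the complement, $\nu$ satisfies~\eqref{eq:start} with
$m=\eps/(8q)$. No vertex of $A$ exists before round $n+1$. So the lower bound is
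Theorem~\ref{thm:count}(2) applied to rounds $n+1,\dots,3n$. Use error
probability $\eps/4$ in both applications.
\end{proof}

\section{Concluding Remarks}
We have shown that the free fields of the initial and final networks bound the
covering behavior of a lazy walk on a growing network from the two sides. The
bounds apply to the cover time, to arbitrary target sets, and to the number of
missed vertices.

Three questions remain. First, our constants are not sharp, and it is natural to
ask for the leading constant, as in~\cite{Zhai}. Second, our upper bounds need a
window at least as long as the hitting time. So they do not determine how many
of the vertices younger than that are missed. Third, the lower bound uses the
monotonicity of conductances throughout. We do not know how many deletions it
can tolerate.

\appendix
\section{Tools}
\begin{lemma}[See \cite{LP}]\label{lem:elec}
In a finite connected network, $R$ is a metric, and
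$R(x,y)=\max_f(f(x)-f(y))^2/\En(f)$ over nonconstant $f$. In particular $R$ does
not increase when conductances increase. The commute time of the lazy walk is
$2mR(x,y)$, where $m$ is the volume. For a vertex set $S$ there is a reduced
network $\tilde c$ on $S$ with the same effective resistances, in which the
energy of a function equals the energy of its harmonic extension. Foster's
theorem states that $\sum_{\{x,y\}\subseteq S}\tilde c(x,y)R(x,y)=|S|-1$.
\end{lemma}

\begin{lemma}[See \cite{BLM}]\label{lem:gauss}
Let $\eta,\eta'$ be finite centered Gaussian vectors. The variance of
$\max_x\eta(x)$ is at most $\max_x\E\eta(x)^2$. If
$\E(\eta(x)-\eta(y))^2\le\E(\eta'(x)-\eta'(y))^2$ for all $x,y$, then
$\E\max\eta\le\E\max\eta'$ (Sudakov--Fernique). In particular $M_t(A)$ is
nonincreasing in $t$.
\end{lemma}

For a finite metric space $(A,d)$ let
$\gamma_2(A,d)=\inf\max_x\sum_{k\ge0}2^{k/2}\diam\mathcal A_k(x)$. The infimum is
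over refining sequences of partitions with $|\mathcal A_0|=1$ and
$|\mathcal A_k|\le2^{2^k}$, and $\mathcal A_k(x)$ is the part containing $x$.

\begin{lemma}[Generic chaining and majorizing measures; Chapter 2 of \cite{Tal}]
\label{lem:MM}
A centered Gaussian vector with $\E(\eta(x)-\eta(y))^2=d(x,y)^2$ satisfies
$\E\max\eta=\Theta(\gamma_2(A,d))$. Any random vector with
$\Pr[|Y(x)-Y(y)|\ge u]\le3\exp(-u^2/d(x,y)^2)$ for all $x\ne y$ and $u>0$
satisfies $\E\max_{x,y}|Y(x)-Y(y)|=\Order(\gamma_2(A,d))$. The constants are
universal.
\end{lemma}

\begin{lemma}[Theorem 2.3.16 of \cite{Tal}, with separation parameter $8$]
\label{lem:growth}
Let $\Phi_0\ge\Phi_1\ge\cdots\ge0$ be functions on the nonempty subsets of $A$,
each nondecreasing under inclusion. Suppose that for every $k\ge0$ and $r>0$,
\[
 \Phi_k\Bigl(\bigcup_iH_i\Bigr)\ge r2^{k/2}+\min_i\Phi_{k+1}(H_i)
\]
whenever $2^{2^{k+1}}$ nonempty sets $H_i$ lie in balls of radius $r/8$ whose
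centers are at pairwise distance at least $r$. Then
$\gamma_2(A,d)=\Order(\Phi_0(A)+\diam A)$, with a universal constant.
\end{lemma}

\end{document}
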